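\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\MakeUppercase{A Short Proof that Bounded-Degree Planar Graphs Lack Bounded-Degree Product Structure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujmovi\'c, Joret, Micek, Morin, and Wood found $n$-vertex planar graphs $G$ of maximum degree $5$ for which $G\subseteq H\boxtimes P\boxtimes K_c$, with $P$ a path and $H$ of treewidth $t$ and maximum degree $\Delta$, forces $t\Delta c\ge 2^{\Omega(\sqrt{\log\log n})}$. We prove their theorem using a different family of graphs, for which the pigeonhole principle and a single union bound suffice. The proof gives the stronger bound $t\Delta c\ge 2^{\Omega(\sqrt{\log n})}$, which is optimal up to the constant in the exponent.
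\end{abstract}

\section{Introduction}

The planar graph product structure theorem \cite[Theorem~36(b)]{queue} reduces many problems about planar graphs to problems about graphs of bounded treewidth.\footnote{A \emph{tree decomposition} of $H$ assigns a \emph{bag} $W_a\subseteq V(H)$ to each node $a$ of a tree, so that the ends of each edge of $H$ share a bag and, for each vertex of $H$, the nodes whose bags contain it form a non-empty subtree. The \emph{treewidth} of $H$ is the least $t$ for which this can be done with bags of size at most $t+1$.} It provides, for each planar graph $G$, a graph $H$ of treewidth at most $3$ and a path $P$ with $G\subseteq H\boxtimes P\boxtimes K_3$. Here $\boxtimes$ is the strong product\footnote{The vertices of a \emph{strong product} are the tuples with one vertex from each factor. Two distinct tuples are adjacent if they are equal or adjacent in every coordinate.} and $\subseteq$ means ``is isomorphic to a subgraph of''. The theorem says nothing about the degrees in $H$, which raises the following question:
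\begin{quote}
If $G$ is planar and has bounded degree, is $G\subseteq H\boxtimes P\boxtimes K_c$ for some bounded $c$ and some $H$ whose treewidth and maximum degree are both bounded?
\end{quote}

Dujmovi\'c, Joret, Micek, Morin, and Wood \cite{source} gave a negative answer by proving the next theorem with $\log\log n$ in place of $\log n$. In a related geometric setting, Hume, Mackay, and Tessera \cite{hmt} used a variant of asymptotic dimension to show that there is no regular map from the hyperbolic plane to the product of the $3$-regular tree and a line.

\begin{thm}\label{main}
There are infinitely many $n$ for which some $n$-vertex planar graph $G$ of maximum degree $5$ has the following property. Whenever $G\subseteq H\boxtimes P\boxtimes K_c$, where $P$ is a path and $H$ has treewidth\footnote{The condition $t\ge1$, implicit in \cite{source}, excludes only edgeless $H$, for which $t\Delta c=0$. Theorem~\ref{explicit} covers that case too.} $t\ge 1$ and maximum degree $\Delta$, we have $t\Delta c\ge 2^{\Omega(\sqrt{\log n})}$.
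\end{thm}

The proof in \cite{source} concerns the graph $\Gamma_h$ obtained from the complete binary tree of height $h$ by running a path from left to right through each level. It replaces $H$ by a tree using a theorem of Ding and Oporowski \cite{do}, analyses the balanced separators of $\Gamma_h$, and then repeatedly doubles and prunes a family of vertex clusters. None of these steps is needed here. We keep two ideas from \cite{source}: a set of small diameter has few vertices with any given $H$-coordinate, and a few vertices far from the root cannot block every path down a binary tree. The only result we quote in proving Theorem~\ref{main} is that the $m\times m$ grid has treewidth $m$ for $m\ge2$ (see \cite{bodlaender}).

Our graphs are defined as follows; see Figure~\ref{fig}. Let $k$ be a positive integer and let $m:=2^{k^2}$. A \emph{broom} consists of a grid with $m$ rows and $m^2$ columns, together with a complete binary tree of height $2k^2$ whose $m^2$ leaves, from left to right, are the top row of the grid. To form $G_k$, start with an $m\times m$ grid, called the \emph{base}, and join each of its vertices by an edge to the root of its own broom.

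\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.4]
\foreach \a in {0,90,180,270}{
 \begin{scope}[rotate=\a]
  \draw[very thick] (1,0)--(0,1);
  \draw (1,0)--(2,0) (4,-1.5)--(4,1.5) (5,-1.5)--(5,1.5);
  \fill (1,0) circle (4pt) (2,0) circle (4pt);
  \foreach \s in {-1,1}{
   \draw (2,0)--(3,\s) (4,.5*\s)--(3,\s)--(4,1.5*\s);
   \fill (3,\s) circle (4pt);}
  \foreach \y in {-1.5,-.5,.5,1.5}{
   \draw (4,\y)--(5,\y);
   \fill (4,\y) circle (4pt) (5,\y) circle (4pt);}
 \end{scope}}
\end{tikzpicture}
\caption{The graph $G_1$: a $2\times2$ base (bold) with four brooms.}
\label{fig}
\end{figure}

Section~\ref{proof} is the entire proof of Theorem~\ref{main}. Section~\ref{trees} contains two supplements: a matching upper bound, and a short proof of the result of \cite{source} about $\Gamma_h$ itself.

\section{Proof of Theorem~\ref{main}}\label{proof}

Graphs are finite and simple, and logarithms are binary. For $U\subseteq V(G)$, let $\diam_G(U)$ be the largest distance in $G$ between two vertices of $U$. The \emph{neighbours} of a subgraph are the vertices outside it that are adjacent to a vertex in it.

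\subsection{Partitions}

When $G\subseteq H\boxtimes P\boxtimes K_c$, we fix a copy of $G$ in the product and write $\varphi(v)$ for the $H$-coordinate of a vertex $v$ of $G$. The sets $B_x:=\varphi^{-1}(x)$, for $x\in V(H)$, partition $V(G)$ and are called \emph{parts}. For $X\subseteq V(H)$, let $B_X:=\varphi^{-1}(X)$. Adjacent vertices have equal or adjacent images, so $\varphi$ does not increase distances and maps connected sets to connected sets. As in \cite{source}, the other two factors are used only through the following observation.

\begin{obs}\label{thin}
For every $x\in V(H)$ and non-empty $U\subseteq V(G)$, we have $|B_x\cap U|\le c(\diam_G(U)+1)$.
\end{obs}

\begin{proof}
The projection to $P$ does not increase distances, so $U$ uses at most $\diam_G(U)+1$ different $P$-coordinates. Each of these is shared by at most $c$ vertices of $B_x$.
\end{proof}

\subsection{A Separation Lemma}

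The next lemma is the standard lowest-common-ancestor closure; see, for example, Fomin, Lokshtanov, Misra, and Saurabh \cite{flms}. We include its proof.

\begin{lem}\label{closure}
If $H$ has treewidth $t$, then each non-empty $X\subseteq V(H)$ is contained in a set $Y\subseteq V(H)$ such that $|Y|\le 2(t+1)|X|$ and every component of $H-Y$ has at most $2(t+1)$ neighbours in $H$.
\end{lem}

\begin{proof}
Take a tree decomposition of $H$, over a tree $J$, with bags of size at most $t+1$. For each vertex of $X$, mark one node whose bag contains it. Let $J'$ be the smallest subtree containing these nodes, and also mark each node whose degree in $J'$ is at least $3$. Since $J'$ has at most $|X|$ leaves, the set $M$ of marked nodes has size at most $2|X|$. Let $Y$ be the union of their bags.

A component of $J-M$ has at most two neighbours in $J$, since the paths between three of them would branch at an unmarked node of $J'$. If $C$ is a component of $H-Y$, then the nodes whose bags meet $C$ lie in one component $K$ of $J-M$. A neighbour of $C$ occurs both in a bag of $K$ and in a marked bag, and hence in the bag of one of the at most two neighbours of $K$.
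\end{proof}

\subsection{The Proof}

We prove the following explicit form of Theorem~\ref{main}.

\begin{thm}\label{explicit}
Let $k\ge50$. If $G_k\subseteq H\boxtimes P\boxtimes K_c$, where $P$ is a path and $H$ has treewidth $t$ and maximum degree $\Delta$, then $\max\{t+1,\Delta,c\}>2^{k/3}$.
\end{thm}

Here is the plan. Some part $B_x$ contains many base vertices. Their brooms have so many rows that the parts near $x$ cannot meet them all. By Lemma~\ref{closure}, one of these rows is then separated from its base vertex by a few parts that are far from $x$. But such parts are too thin to stop a random path down the broom.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Let $q:=2^{k/3}$, and suppose that $t+1$, $\Delta$, and $c$ are all at most $q$. Each vertex of a broom is within distance $2k^2+m\le 2m$ of the base, so $G_k$ has diameter less than $6m$. The tree in a broom has diameter $4k^2$. By Observation~\ref{thin},
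\begin{equation}\label{sizes}
\text{each part has at most $6qm$ vertices, and at most $5qk^2$ in the tree of any one broom.}
\end{equation}

Take a tree decomposition of $H$ with bags of size at most $q$, and replace each vertex $y$ in each bag by the base vertices in $B_y$. The result is a tree decomposition of the base, which has treewidth $m$. Hence some part $B_x$ contains at least $m/q$ base vertices. The brooms of these vertices have at least $m^2/q$ rows in total, and these rows are pairwise disjoint.

Let $X$ be the set of vertices within distance $k$ of $x$ in $H$, so $|X|\le 1+q+\dots+q^k\le 2q^k$. Let $Y\supseteq X$ be given by Lemma~\ref{closure}, so $|Y|\le 4q^{k+1}$. By \eqref{sizes}, and since $24q^{k+3}=24\cdot 2^{k^2/3+k}<m$,
\[
|B_Y|\le 24q^{k+2}m<m^2/q\enspace.
\]
Therefore the broom of some base vertex $v\in B_x$ has a row $R$ that avoids $B_Y$.

Since $R$ is connected, $\varphi(R)$ lies in one component $C$ of $H-Y$. Let $Z$ be the set of neighbours of $C$, so $|Z|\le 2q$. As $\varphi(v)=x$ is not in $C$, \emph{every path from $v$ to $R$ meets $B_Z$}. Moreover, $C$ avoids $X$, so $Z$ is at distance at least $k$ from $x$, and therefore $B_Z$ is at distance at least $k$ from $v$.

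Choose one of the $m^2$ columns in the broom of $v$ uniformly at random. Let $Q$ be the path that goes from $v$ down the tree to the top of this column, and then down the column to $R$. A vertex of $B_Z$ in this tree has depth at least $k-1$, so it lies on $Q$ with probability at most $2^{1-k}=2/q^3$. Any other vertex of $B_Z$ lies on $Q$ with probability at most $1/m^2$. By \eqref{sizes},
\[
1=\Pr(Q\text{ meets }B_Z)\le 2q\left(5qk^2\cdot\frac{2}{q^3}+6qm\cdot\frac1{m^2}\right)
=\frac{20k^2}{2^{k/3}}+\frac{12}{2^{k^2-2k/3}}\enspace.
\]
For $k\ge50$, both terms on the right are less than $1/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\ge 50$. The graph $G_k$ is planar, since it consists of planar graphs joined by bridges. Its maximum degree is $5$, attained at the interior vertices of the base. It has $n=m^5+m^4\le 2^{5k^2+1}$ vertices. Since $t,\Delta,c\ge1$, Theorem~\ref{explicit} gives
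\[
t\Delta c\ge\tfrac12\max\{t+1,\Delta,c\}>2^{k/3-1}=2^{\Omega(\sqrt{\log n})}\enspace.\qedhere
\]
\end{proof}

\section{Products with a Tree}\label{trees}

\subsection{A Matching Upper Bound}

The bound in Theorem~\ref{main} can be matched with $H$ a tree. To show this we use the following fact of Robertson and Seymour \cite[(8.7)]{rs}. Given a tree decomposition of $G$, a family of connected subgraphs of $G$, and an integer $q\ge1$, either $q$ of the subgraphs are pairwise disjoint, or some union of at most $q-1$ bags meets them all. The construction follows the usual top-down method for building tree-partitions (compare \cite{do}).

\begin{thm}\label{upper}
Every $n$-vertex planar graph $G$ of maximum degree at most $5$ satisfies $G\subseteq T\boxtimes P\boxtimes K_c$ for some path $P$, some tree $T$ of maximum degree $\Delta$, and some $c$, with $\Delta,c\le 2^{O(\sqrt{\log n})}$.
\end{thm}

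\begin{proof}
Let $s:=\lceil\sqrt{\log n}\,\rceil$ and $q:=2^{s+1}$. By \cite{queue}, $G\subseteq H\boxtimes P\boxtimes K_3$ with $H$ of treewidth at most $3$. Call the set of vertices of $G$ with a given $P$-coordinate a \emph{layer}. Replacing vertices of $H$ by their parts gives a tree decomposition of $G$ whose bags have at most $12$ vertices per layer. For non-empty $U\subseteq V(G)$, apply the fact above to the connected subgraphs of $G[U]$ with more than $|U|/q$ vertices. This gives a set $Z(U)\subseteq U$, with at most $12q$ vertices per layer, such that each component of $G[U]-Z(U)$ has at most $|U|/q$ vertices.

We build $T$ from the root down, giving each node $x$ sets $A_x\subseteq U_x$. At the root, $U_x:=V(G)$. Given $U_x$, let $A_x$ consist of $Z(U_x)$ and, if $x$ has a parent $p$, all vertices of $U_x$ with a neighbour in $A_p$. Greedily group the components of $G[U_x]-A_x$ into non-empty sets of at most $2|U_x|/q$ vertices, all but at most one having more than $|U_x|/q$ vertices. There are at most $q$ groups, and each becomes the set $U_y$ of a new child $y$ of $x$.

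The sets $A_x$ partition $V(G)$. Given an edge of $G$, let $x$ be the deepest node for which $U_x$ contains both ends. Then one end is in $A_x$, and the other is in $A_x$ or in $A_y$ for a child $y$ of $x$. Since $|U_y|\le 2^{-s}|U_x|$ for each child $y$, the tree $T$ has height at most $s$. If $A_x$ has at most $w$ vertices per layer, then $A_y$ has at most $15w+12q$. So every $A_x$ has at most $c:=15^{s+1}q$ vertices per layer. Thus $G\subseteq T\boxtimes P\boxtimes K_c$, and $\Delta\le q+1$.
\end{proof}

\subsection{Trees of Unbounded Degree}

The following intermediate result of \cite{source} places no restriction on the degrees in $T$, so it is not a consequence of Theorem~\ref{main}. It too has a short proof by a random path.

\begin{thm}[\cite{source}]\label{anytree}
If $\Gamma_h\subseteq T\boxtimes P\boxtimes K_c$ for a tree $T$ and a path $P$, then $c\ge2^{\Omega(\sqrt{\log h})}$.
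\end{thm}

\begin{proof}
Let $k$ be the least positive integer with $c(4k+6)<2^k$, so $k=O(\log 2c)$, and let $\ell:=\lfloor h/2\rfloor$. It suffices to show that $\ell-2k<(4c)^{k+3}$, since then $\log h=O((\log 2c)^2)$. We may assume that $\ell>2k$.

Let $v$ be a vertex of $\Gamma_h$ of depth $d\le\ell-k$. For $k\le i\le h-d$, let $D_i(v)$ be the set of descendants of $v$ of depth $d+i$. This set induces a path and has diameter at most $2i$ in $\Gamma_h$. By Observation~\ref{thin}, a uniformly random downward path from $v$ to a leaf meets any given part at depth $d+k$ or more with probability at most
\[
\sum_{i\ge k}\frac{c(2i+1)}{2^i}=\frac{c(4k+6)}{2^k}<1\enspace.
\]
If two of the subtrees $\varphi(D_i(v))$ were disjoint, then some node of $T$ would lie on every path between them, and for its part this probability would be $1$. So these subtrees pairwise intersect and, by the Helly property, they have a common node $x(v)$. Since $x(v)\in\varphi(D_k(v))$, it is within distance $k$ of $\varphi(v)$.

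Call a level of $\Gamma_h$ \emph{low} if its depth is at least $\ell$. There are at least $h/2+1$ low levels, and each part has at most $c(2h+1)$ vertices. By averaging,
\begin{equation}\label{low}
\text{for each non-empty $X\subseteq V(T)$, some low level $D$ has $|D\cap B_X|<4c|X|$.}
\end{equation}
Let $T'$ be the intersection of the subtrees $\varphi(D)$ over all low levels $D$. This is a subtree containing every $x(v)$. For each node $x$ of $T'$, \eqref{low} gives a low level that $B_x$ cuts into at most $4c$ paths. Each of these paths maps into one component of $T-x$, and their images cover the neighbours of $x$ in $T'$. So $T'$ has maximum degree at most $4c$.

Let $r$ be the root of $\Gamma_h$, and let $X$ be the set of nodes of $T'$ within distance $k+1$ of $x(r)$. Then $|X|\le(4c)^{k+2}$, so \eqref{low} gives a low level $D$ with $|D\cap B_X|<(4c)^{k+3}$. The part $B_{x(r)}$ has a vertex at each of the $\ell-2k$ depths $k,\dots,\ell-k-1$. Each child $w$ of such a vertex has $x(w)\in X$, and hence has a descendant in $D\cap B_X$. Thus the downward paths from $r$ to $D\cap B_X$ form a tree in which at least $\ell-2k$ vertices have two children. Counting its leaves gives $\ell-2k<|D\cap B_X|<(4c)^{k+3}$.
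\end{proof}

\section{Open Problems}

Theorems~\ref{main} and~\ref{upper} show that, for $n$-vertex planar graphs of maximum degree $5$, the worst-case value of $t\Delta c$ is $2^{\Theta(\sqrt{\log n})}$. A gap remains when the first factor is a tree whose degree is not counted:
\begin{quote}
What is the least $c=c(n)$ such that every $n$-vertex planar graph of maximum degree $5$ is contained in $T\boxtimes P\boxtimes K_c$ for some tree $T$ and path $P$?
\end{quote}
By Theorems~\ref{upper} and~\ref{anytree}, the answer lies between $2^{\Omega(\sqrt{\log\log n})}$ and $2^{O(\sqrt{\log n})}$.

\begin{thebibliography}{9}

\bibitem{bodlaender}
H.~L. Bodlaender.
A partial $k$-arboretum of graphs with bounded treewidth.
\emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{do}
G.~Ding and B.~Oporowski.
Some results on tree decomposition of graphs.
\emph{J. Graph Theory}, 20(4):481--499, 1995.

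\bibitem{queue}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood.
Planar graphs have bounded queue-number.
\emph{J. ACM}, 67(4):22, 2020. arXiv:1904.04791.

\bibitem{source}
V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, and D.~R. Wood.
Bounded-degree planar graphs do not have bounded-degree product structure.
\emph{Electron. J. Combin.}, 31(2):P2.51, 2024. arXiv:2212.02388.

\bibitem{flms}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, and S.~Saurabh.
Planar $\mathcal F$-deletion: Approximation, kernelization and optimal FPT algorithms.
In \emph{Proc. FOCS}, 2012. arXiv:1204.4230.

\bibitem{hmt}
D.~Hume, J.~M. Mackay, and R.~Tessera.
Asymptotic dimension for covers with controlled growth.
arXiv:2303.01969, 2023.

\bibitem{rs}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\end{thebibliography}

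\end{document}
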